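\documentclass[prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Group velocity, spectral gaps and closed time cycle in Lorentz-non-invariant theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For homogeneous theories whose Lorentz invariance is broken by a medium or by external tensors, we find the necessary and sufficient condition for an undamped, arbitrarily anisotropic dispersion law to be causal when it is the only excitation in a double cone of real four-momenta. Nothing is assumed about complex momenta. The condition bounds the variation of the group velocity sharply in terms of the spectral gaps, and its violation allows a closed time cycle even when all the packets are slower than light. If the gaps are not prescribed, analyticity and subluminality suffice: every such law on a compact convex set of wave vectors is realized exactly by a passive causal dielectric that is transparent near the shell.
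\end{abstract}

\maketitle

\section{Introduction}

\subsection{About causality criteria in Lorentz-non-invariant theories}

A medium, an external field or a tensor belonging to the vacuum deforms the dispersion law of light, and one needs to know which laws $\omega=E(\kk)$ are compatible with causality. The customary test is the group velocity \cite{KL}. Shabad \cite{Shabad} showed that, in the presence of arbitrary constant tensors, it is added to the speed of the reference frame by the relativistic rule. He concluded that a group velocity above $c=1$ permits a closed time cycle. That argument takes the packet for a signal, and it does not decide which of the laws with $|\nabla E|<1$ are admissible.

The necessity of $|\nabla E|\le1$ for undamped waves has been established in several settings \cite{Welters,Heller,Hui}. Further restrictions come from the inequality $\im\omega\le|\im\kk|$ for the poles of a causal Green function \cite{Heller}. The strongest results for undamped branches are those of Creminelli, Mancini and McBlain \cite{CMM} and of Pajer and Salehian \cite{PS}, who find optimal bounds on the Taylor coefficients along a given direction. These bounds assume that the branch is analytic in a complex disc $|k|<R$ and remains a pole on the physical sheet throughout the disc. The radius $R$ enters as an input and is not derived from the real spectrum. The inequality in the disc is also not shown to suffice for the existence of a causal Green function, although such functions approaching each coefficient bound are built in \cite{PS}.

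In the opposite direction, Brants \cite{Brants} completed a dissipative one-dimensional mode near $k=0$ to a causal correlator, without requiring passivity or transparency; see also \cite{Gav1}. For relaxation spectra the Lorentzian geometry of the dispersion curves is used in \cite{Gav2}. If the energy is positive in all frames, the Jost--Lehmann--Dyson representation \cite{JL,Dyson} leaves only Lorentz-invariant mass shells \cite{BB,BE}, but that hypothesis fails for a medium.

In the present paper we start from the real spectrum alone and settle the question in both directions. A window of real momenta that contains only the given branch forces the branch to be analytic in an explicit complex domain and to obey an explicit inequality there (Theorem 1). Every law with these properties, however anisotropic, belongs to a passive causal response with the same window (Theorem 2). Finally, when the window may be thin, any analytic subluminal law on a compact convex set is the exact photon dispersion law of a passive causal dielectric (Theorem 3).

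The setting is described in Subsection \ref{IIA}, the criterion is derived in Subsection \ref{IIB}, and its consequence for the group velocity is drawn in Subsection \ref{IIC}. The dielectric is constructed in Section \ref{III}. The closed time cycle is treated in the concluding Section \ref{IV}.

\section{Causality criterion for a transparent branch}

\subsection{Response function and transparency window\label{IIA}}

We write $p=(\omega,\kk)$, $p^2=\omega^2-\kk^2$ and $\hat e=(1,\mathbf 0)$. The open forward cone is $C_+$, and the forward tube is
\[
T=\{p\in\mathbb C^4:\ d(p)>0\},\qquad d(p)=\im\omega-|\im\kk| .
\]
A \emph{response} is the Fourier transform $G(p)=\int G_R(x)e^{i(\omega t-\kk\cdot\xx)}d^4x$ of a tempered distribution that vanishes for $t<0$. An example is a diagonal element of the retarded Green function of the field strengths. It may depend on any constant external tensors. It is \emph{causal} if $G_R$ is supported in $\overline{C_+}$.

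We use two standard facts \cite{Vlad} (see also \cite{CLSZ}). First, $G$ is causal if and only if it is the boundary value of a function holomorphic in $T$ with
\begin{equation}
|G(p)|\le C(1+|p|)^N\bigl(1+d(p)^{-N}\bigr)\label{temp}
\end{equation}
for some $C$ and $N$. Second, any function holomorphic in $T$ with nonnegative imaginary part obeys (\ref{temp}).

A causal response is \emph{passive} if $f=\omega G$ has $\im f\ge0$ in $T$. The absorbed energy is then nonnegative. The kernel $G_R$ is real if $f$ is \emph{symmetric}, that is,
\[
f=f^\sharp,\qquad f^\sharp(p):=-\overline{f(-\bar p)} .
\]
For real $p$ one has $\im f^\sharp(p)=\im f(-p)$. The advanced function is $G_-(p)=\overline{G(\bar p)}$, defined in $-T$, and the spectral function at real momenta is $\rho=(G-G_-)/2i$. We say that $\omega=E(\kk)$ is a \emph{transparent branch} in an open set $W\subset\mathbb R^4$, the window, if
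\begin{equation}
\rho=Z(\kk)\,\delta(\omega-E(\kk))\quad\text{in }W,\label{branch}
\end{equation}
with $E$ continuously differentiable and $Z$ continuous and nonzero.

The natural covariant window is a double cone $D$. In a suitable frame it is $|\omega-c_0|+|\kk-\mathbf c|<\Delta$, with tips $p_\pm=c\pm\Delta\hat e$. Introduce the conformal coordinates $(\eta,u)$, familiar in position space \cite{CHM}:
\begin{equation}
z=2\Delta\frac{p_+-p}{(p_+-p)^2}-\hat e=e^\eta u,\qquad u^2=1,\qquad z^2=\frac{(p-p_-)^2}{(p-p_+)^2}.\label{z}
\end{equation}
They map $D$ onto $z\in C_+$, so that $\eta\in\mathbb R$ and $u$ runs over the hyperboloid $H^3$ of four-velocities. Explicitly,
\begin{equation}
\omega-c_0=\frac{\Delta\sinh\eta}{\cosh\eta+u_0},\qquad \kk-\mathbf c=-\frac{\Delta\,\mathbf u}{\cosh\eta+u_0}.\label{coord}
\end{equation}
The curves $u=\mathrm{const}$ join the tips, and we write a shell that crosses them as $\eta=\mu(u)$.

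For $w\in T$ one has
\begin{equation}
|w^2|\ge(\im w)^2\ge d(w)^2,\qquad \Bigl(\im\frac{w}{w^2}\Bigr)^2=\frac{(\im w)^2}{|w^2|^2}.\label{inv}
\end{equation}
The first relation is seen in the rest frame of $\im w$. Hence $p\mapsto z$ maps $T$ onto $T$ and preserves bounds of the form (\ref{temp}).

In $T$ the square $z^2$ avoids $[0,\infty)$, so we may take $0<\im\eta<\pi$. Since $u^2=1$ implies $\re u\cdot\im u=0$, we find
\[
(\im z)^2=e^{2\re\eta}\bigl[(\re u)^2-\cos^2\im\eta\bigr],\qquad \re u\cdot\im z=e^{\re\eta}(\re u)^2\sin\im\eta .
\]
It follows that
\begin{equation}
\pm T=\{(\eta,u):\ u\in\Xi,\ \ \alpha(u)<\pm\im\eta<\pi-\alpha(u)\},\label{tube}
\end{equation}
where
\[
\Xi=\{u\in\mathbb C^4:\ u^2=1,\ \re u\in C_+\},\qquad \cos^2\alpha(u)=(\re u)^2,\quad 0\le\alpha<\pi/2 .
\]
The set $\Xi$ is the crown domain of $H^3$ \cite{AG}. It consists of the Lorentz transforms of the vectors $(\cos\alpha,i\nn\sin\alpha)$ with $|\nn|=1$, so $\alpha$ is the imaginary part of the rapidity. It is a connected complex manifold, and a holomorphic function on it that vanishes on an open part of $H^3$ vanishes identically.

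\subsection{Derivation of the criterion\label{IIB}}

We are going to show that the laws admitted by the window $D$ are exactly those for which
\begin{equation}
\mu\ \text{is holomorphic in }\Xi\quad\text{and}\quad|\im\mu(u)|\le\alpha(u).\label{crit}
\end{equation}
The necessity requires no positivity, and only a part of the window.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $G$ be causal and let $O\subset H^3$ be open. Suppose that $\rho=Z(u)\delta(\eta-\mu(u))$ for $\eta\in\mathbb R$, $u\in O$, where $\mu$ and $Z$ are real and continuous and $Z$ has no zeros. Then $\mu$ has an extension satisfying (\ref{crit}).}

\medskip\noindent\emph{Proof.} For $\varphi(\eta)=\eta^je^{-\eta^2+i\lambda\eta}$ with $j=0,1$ and real $\lambda$, put
\begin{equation}
M[\varphi](u)=\frac1{2i}\Bigl(\int_{\im\eta=\beta}\varphi\,G\,d\eta-\int_{\im\eta=-\beta}\varphi\,G_-\,d\eta\Bigr),\qquad\alpha(u)<\beta\le\frac\pi2 .\label{M}
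\end{equation}
By (\ref{tube}) the contours lie in $\pm T$. By (\ref{temp}) and (\ref{inv}), $G$ and $G_-$ grow at most exponentially in $|\re\eta|$, locally uniformly in $u$ and $\beta$. The integrals therefore converge and do not depend on $\beta$. The choice $\beta=\pi/2$ is allowed for every $u$, so $M[\varphi]$ is holomorphic in the whole of $\Xi$.

For real $u$ we may let $\beta\to0$, the growth being at most a power of $1/\beta$. Smear (\ref{M}) with a test function supported in $O$. Distributional boundary values are preserved by a real-analytic change of coordinates \cite{Hor}, and the Gaussian controls large $|\re\eta|$. We obtain
\[
M[\varphi](u)=Z(u)\,\varphi(\mu(u)),\qquad u\in O .
\]
Thus $A=M[e^{-\eta^2}]$ has no zeros in $O$, and $\mu=M[\eta e^{-\eta^2}]/A$ extends $\mu$ to the connected set $\Xi\setminus\{A=0\}$. The identity
\[
M[e^{-\eta^2+i\lambda\eta}]=e^{i\lambda\mu}A
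\]
holds in $O$, and hence in all of that set. By (\ref{M}), its left side is at most $C(u,\beta)e^{\beta|\lambda|}$ in modulus. Letting $\lambda\to\pm\infty$ and then $\beta\downarrow\alpha(u)$ gives $|\im\mu|\le\alpha$ wherever $A\neq0$.

In particular $|\tanh(\mu/2)|<1$. By Riemann's theorem on removable singularities this function extends across $\{A=0\}$, and by the maximum principle its modulus stays below one. So $\mu$ extends as well, and the inequality persists by continuity. $\square$

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\mu$ satisfy (\ref{crit}). Then}
\begin{equation}
F(p)=\frac1{1-e^{\eta-\mu(u)}}\label{F}
\end{equation}
\emph{is causal, has $\im F>0$ in $T$, and has the spectral function $\pi\delta(\eta-\mu(u))$ throughout $D$. If $D$ lies in $\omega>0$ and does not meet the cone $p^2=0$, then $G=(F+F^\sharp)/\omega$ is a passive causal response with real kernel, whose only spectrum in $D$ is the same shell.}

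\medskip\noindent\emph{Proof.} By (\ref{tube}) and (\ref{crit}), $0<\im(\eta-\mu)<\pi$ in $T$. Hence $e^{\eta-\mu}$ and $F$ lie in the upper half-plane, and $F$ is causal. On $H^3$ we have $\alpha=0$, so $\mu$ is real there. In $D$ the function $F$ is therefore real apart from the simple pole $1/(\mu-\eta)$.

It remains to check that $F$ is regular and real in $-D$. If $D\subset C_+$, every point of $-D$ is timelike to both $p_+$ and $p_-$. Otherwise $|\mathbf c|\ge c_0+\Delta$, and every point of $-D$ is spacelike to both. In either case $z^2>0$ by (\ref{z}). Since the point is not in $D$, we have $z\in-C_+$. There $u\in H^3$ and $\im\eta=\pi$, so $e^{\eta-\mu}<0$ and $F$ is regular and real. $\square$

\subsection{Limit on the difference of speeds\label{IIC}}

The vector $(1,\nabla E)$ is the Lorentz normal to the shell. Up to a factor it transforms as a four-vector, which is the addition rule of \cite{Shabad}. The criterion (\ref{crit}) adds to this rule a limit on how much the speeds of different packets may differ.

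Let $E$ be a transparent branch of a causal response in some neighbourhood of the segment
\[
\kk=\kk_0,\qquad E(\kk_0)-\Delta_-<\omega<E(\kk_0)+\Delta_+ .
\]
Thus $\Delta_\pm$ are frequency gaps to the rest of the spectrum. For a unit vector $\nn$ put $v_n=\nn\cdot\nabla E$.

\medskip\noindent\textbf{Corollary.} \emph{The function $E$ is real-analytic near $\kk_0$, and for every $\nn$ one has $|v_n|\le1$ and}
\begin{equation}
-\frac{2(1-v_n^2)}{\Delta_+}\ \le\ (\nn\cdot\nabla)^2E\ \le\ \frac{2(1-v_n^2)}{\Delta_-}.\label{curv}
\end{equation}

\noindent\emph{Proof.} Shorten the segment slightly and take its ends for $p_\pm$; the original $\Delta_\pm$ are recovered in the limit. The segment is the curve $u=\hat e$, and it crosses the shell transversally. So Theorem 1 applies with a small $O$ around $\hat e$, and the shell is analytic.

On the complex geodesic $u(s)=(\cosh s,-\nn\sinh s)$ we have $\alpha=|\im s|$. Hence $g(s)=\mu(u(s))$ is holomorphic in the strip $|\im s|<\pi/2$ and obeys $|\im g|\le|\im s|$. Poisson's formula for the upper half of the strip gives
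\[
g'(s)=\frac12\int_{-\infty}^\infty\frac{\chi(t)\,dt}{\cosh^2(s-t)},\qquad|\chi|\le1 ,
\]
where $\chi$ is the counterpart of the profile of \cite{PS}. With $x=\tanh t$ this yields $g'(0)=\frac12\int_{-1}^1\chi\,dx$ and $g''(0)=\int_{-1}^1x\chi\,dx$. Thus $|g'(0)|\le1$. For $|y|\le1$ we have
\[
\pm\bigl(g''(0)-2yg'(0)\bigr)\le\int_{-1}^1|x-y|\,dx=1+y^2 .
\]
The choice $y=\mp g'(0)$ gives $|g''(0)|\le1-g'(0)^2$.

In the plane $\kk=\kk_0+l\nn$, $\omega=E(\kk_0)+\Omega$, Eq.~(\ref{coord}) reads
\[
\eta\pm s=\ln\frac{\Delta_-+\Omega\pm l}{\Delta_+-\Omega\mp l}.
\]
Insert $\Omega=v_nl+\frac12E''l^2+\dots$, where $E''=(\nn\cdot\nabla)^2E$, and expand to second order. With $a=\Delta_+^{-1}+\Delta_-^{-1}$ and $b=\Delta_+^{-1}-\Delta_-^{-1}$ the result is
\[
g'(0)=v_n,\qquad a\,g''(0)=E''+b(1-v_n^2).
\]
The bound on $g''(0)$ becomes (\ref{curv}). $\square$

\medskip Both constants are sharp. The law $E=\sqrt{\kk^2+m^2}$ of $G=1/(m^2-p^2)$ has $\Delta_-=2E$ and saturates the right side of (\ref{curv}) for all $\kk$ and $\nn$. The law $E=\omega_0-\sqrt{\kk^2+m^2}$ saturates the left side wherever $E>0$. It belongs to $G=(F+F^\sharp)/\omega$ with $F=(\omega-\omega_0)/[\kk^2+m^2-(\omega-\omega_0)^2]$. For the edge of a gap that extends over all $\kk$, a one-sided estimate of this kind can be read off from Dyson's hyperboloids \cite{Dyson}; here only local information is used.

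If $|v_n|<1$, Eq.~(\ref{curv}) bounds the derivative of the rapidity $\operatorname{artanh}v_n$. Integrating along $\nn$ from $k_1$ to $k_2>k_1$, we bound the relativistic difference of the two speeds:
\begin{equation}
-\tanh\int_{k_1}^{k_2}\frac{2\,dk}{\Delta_+}\ \le\ \frac{v_n(k_2)-v_n(k_1)}{1-v_n(k_1)v_n(k_2)}\ \le\ \tanh\int_{k_1}^{k_2}\frac{2\,dk}{\Delta_-}.\label{diff}
\end{equation}
In particular, a subluminal $v_n$ cannot reach unity along this line while the gaps stay open.

\section{Medium with a prescribed dispersion law\label{III}}

\subsection{Dielectric function and dispersion equation}

The restrictions (\ref{curv}) and (\ref{diff}) weaken as the gaps close. We now show that for a thin window nothing remains but analyticity and subluminality, even over a large range of wave vectors.

Let $K\subset\mathbb R^3$ be compact. Let $E$ be positive and real-analytic in a neighbourhood $\mathcal O$ of $K$, with
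\begin{equation}
|E(\kk)-E(\kk')|\le v_0|\kk-\kk'|\quad\text{in }\mathcal O,\qquad v_0<1 .\label{lip}
\end{equation}
For convex $K$ this only requires $|\nabla E|<1$ on $K$. It also covers subluminal isotropic laws on a spherical layer. For a compact $B\subset\mathcal O$ put $\Sigma_B=\{(E(\kk),\kk):\kk\in B\}$. Below, ``holomorphic and real near $\Sigma_B$'' means holomorphic in a complex neighbourhood of $\Sigma_B$ and real at its real points.

\medskip\noindent\textbf{Theorem 3.} \emph{For every real-analytic function $N$ on $\mathcal O$ there is a bounded symmetric holomorphic function $f$ in $T$, with $\im f\ge0$, which is holomorphic and real near $\Sigma_K$ and satisfies $f(E(\kk),\kk)=N(\kk)$ for $\kk\in K$.}

\medskip Take $N=\kk^2/E-E$, and define the dielectric tensor, or equivalently the spatial part of the transverse polarization operator, by
\begin{equation}
\varepsilon_{nj}=\Bigl(1+\frac f\omega\Bigr)\delta_{nj},\qquad\Pi_{nj}=\omega f\,\delta_{nj}.\label{eps}
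\end{equation}
The conductivity $-if$ is bounded, has a real causal kernel, and has a nonnegative real part that vanishes near $\Sigma_K$. Transverse waves obey
\[
Y:=\omega-\kk^2/\omega+f=0 ,
\]
which holds on $\Sigma_K$. Near $\Sigma_K$ we have $\partial_\omega f\ge0$, so $\partial_\omega Y\ge1$ and the zero is simple and isolated. Both polarizations thus propagate with exactly the law $\omega=E(\kk)$. For $\kk\ne0$ there is no longitudinal wave on the shell, since $\varepsilon=\kk^2/E^2$ there.

The full Green function of the Maxwell equations is causal too. Its denominators are products of $\omega$, $\omega+f$ and $Y$, and each of these has imaginary part at least $d(p)$ in $T$. For $Y$ this follows from
\[
\omega-\frac{\kk^2}{\omega}=\xi^\dagger\begin{pmatrix}\omega&\kk^{\rm T}\\ \kk&\omega\mathbf 1\end{pmatrix}\xi,\qquad\xi=\begin{pmatrix}1\\-\kk/\omega\end{pmatrix},
\]
because the imaginary part of the matrix has the least eigenvalue $d(p)$. So (\ref{temp}) holds.

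Combining this with the Corollary, we obtain the following equivalence. \emph{Let $K$ be compact and convex, and let $E>0$ be continuously differentiable near $K$, with $|\nabla E|\neq1$ on $K$. Then $E$ is a transparent branch of a causal response near $\Sigma_K$ if and only if it is real-analytic near $K$ and $|\nabla E|<1$ on $K$. In that case it is the photon dispersion law of a passive causal dielectric.}

\subsection{Auxiliary functions}

The proof has three steps: cancelling an analytic absorption near the shell, creating a pole, and restoring positivity. Since $f$ is symmetric, each step must also respect the mirror shell $-\Sigma_K$.

Let $\mathcal A$ be the algebra of bounded holomorphic functions in $T$ that are continuous on $T\cup\mathbb R^4$. We call the set $\{\kk\in\mathbb R^3,\ \im\omega>0\}$ the \emph{slice}, and use the following maximum principle.

\medskip\noindent(M) \emph{Let $g$ be holomorphic in $T$ and bounded in $T+ia\hat e$ for each $a>0$. Let $U$ be continuous and subharmonic on $\mathbb C$. If $U(g)\le0$ on the slice, then $U(g)\le0$ in $T$.}

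\medskip\noindent Indeed, for $p=x+iy\in T$ choose $a>0$ with $y-a\hat e\in C_+$. Then apply the Phragm\'en--Lindel\"of principle to $U\bigl(g(x+ia\hat e+w(y-a\hat e))\bigr)$ in the half-plane $\im w>0$, and set $w=i$.

Shrink $\mathcal O$ so that $E$ is bounded above and away from zero, and put
\[
\Phi(\omega)=\omega+\epsilon\sqrt\omega,\qquad\Psi(\omega,\kk)=(\Phi(\omega),\kk).
\]
For small $\epsilon>0$ the function $\hat E=\Phi\circ E$ still has a Lipschitz constant below one. After shrinking $\mathcal O$ again, extend $\hat E$ to a smooth function on $\mathbb R^3$ with $\sup|\nabla\hat E|<1$. To do so, mollify a Lipschitz extension and join it to $\hat E$ with a cutoff.

The map $\Psi$ sends $T$ into $T$ and does not decrease $d$. It is a real-analytic change of variables for $\omega>0$. It continues holomorphically across the real points with $\omega<0$ and sends them \emph{into} $T$. Therefore
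\begin{equation}
(g\circ\Psi)^\sharp\ \text{is holomorphic near }\Sigma_B\text{ for every }g\text{ holomorphic in }T.\label{mirror}
\end{equation}
We also fix $\Lambda>\sup E$ and put $\zeta(\omega)=\omega/(\Lambda+\sqrt{\Lambda^2-\omega^2})$. This function is symmetric and belongs to $\mathcal A$. It is analytic and odd on $(-\Lambda,\Lambda)$ and positive on $(0,\Lambda)$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $h$ is real-analytic and real near $\Sigma_B$, there is a symmetric $R\in\mathcal A$ with $\im R=h$ at the real points near $\Sigma_B$.}

\medskip\noindent\emph{Proof.} Choose a small complex neighbourhood $X$ of $\Sigma_B$, invariant under conjugation, with these properties: $h$ is bounded and holomorphic in $X$; $\Psi$ is injective in $X$; $\Psi(-X)$ is relatively compact in $T$; and $\zeta(X)$ is relatively compact in the sector $|\arg\zeta|<\pi/4$. Let $\mathcal H$ be the real Banach space of bounded holomorphic functions in $X$ with $g(\bar p)=\overline{g(p)}$.

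We first ignore the symmetry and use Dyson's device of a wave equation with an extra momentum $\sigma$ \cite{Dyson}. For $g\in\mathcal H$ put
\[
\mathcal F(p,\sigma)=\sum_{j\ge0}\frac{\sigma^{2j}}{(2j)!}\,\Box^j(g\circ\Psi^{-1})(p),\qquad\Box=\partial_\omega^2-\nabla_\kk^2 .
\]
On a polydisc of radius $r$, Cauchy's estimates bound $\Box^j(g\circ\Psi^{-1})$ at the centre by $(2j)!\,(4/r^2)^j\|g\|$. So the series converges in a neighbourhood of $\Psi(\Sigma_B)\times\{0\}$ that does not depend on $g$. It solves $\partial_\omega^2\mathcal F=(\nabla_\kk^2+\partial_\sigma^2)\mathcal F$.

Multiply the Cauchy data of $\mathcal F$ on the uniformly spacelike surface $\omega=\hat E(\kk)$ by a fixed smooth cutoff equal to one near $B\times\{0\}$. Let $\tilde{\mathcal F}$ be the global solution with these data. By the finite speed of propagation, $\tilde{\mathcal F}=\mathcal F$ in a fixed neighbourhood of $\Psi(\Sigma_B)\times\{0\}$. The data of $\tilde{\mathcal F}$ at $\omega=0$ are smooth, have a fixed compact support, and depend continuously on $g$. Their Fourier expansion gives
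\[
\tilde{\mathcal F}(p,0)=\im L_0g(p),\qquad L_0g(p)=\int\gamma(\xx,y)\,e^{i(\omega\sqrt{\xx^2+y^2}-\kk\cdot\xx)}\,d^3x\,dy ,
\]
where $\gamma$ is real-linear in $g$ and $\|\gamma\|_{L^1}\le C\|g\|$. The exponential has modulus at most one in $\overline T$. Hence $Lg=(L_0g)\circ\Psi$ defines a bounded operator from $\mathcal H$ to $\mathcal A$, with $\im Lg=g$ at the real points near $\Sigma_B$.

Now let $m(\omega)=\frac12[1+\operatorname{erf}(\nu\zeta(\omega))]$, which belongs to $\mathcal A$. As $\nu\to\infty$, $m(\omega)\to1$ and $m(-\omega)\to0$ uniformly in $X$. Put $R_g=mLg+(mLg)^\sharp$. At the real points near $\Sigma_B$ we have $\im R_g=g+Qg$, where
\[
Qg(p)=(m(\omega)-1)\,g(p)+m(-\omega)\,\frac{Lg(-p)-\overline{Lg(-\bar p)}}{2i}.
\]
Since $\Psi(-X)\subset T$, this formula defines an operator on $\mathcal H$, and $\|Q\|<1$ for large $\nu$. Take $R=R_g$ with $g=(1+Q)^{-1}h$. $\square$

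\medskip\noindent\textbf{Lemma 2.} \emph{Let $Z$ be real-analytic in $\mathcal O$. Let $\theta\in C_0^\infty(\mathcal O)$ satisfy $0\le\theta\le1$ and $\theta=1$ near $B$. There is a symmetric $G$, holomorphic in $T$ and bounded in each $T+ia\hat e$, such that on the slice}
\begin{equation}
G=P+P^\sharp+r,\qquad P=\frac{\theta(\kk)Z(\kk)}{E(\kk)-\omega},\label{pole}
\end{equation}
\emph{with $r$ bounded and continuous up to $\im\omega=0$. Moreover, $G-Z/(E-\omega)$ is holomorphic and real near $\Sigma_B$.}

\medskip\noindent\emph{Proof.} Put $\hat Z=\theta Z\,\Phi'(E)$ and $\mathcal K(t,\xx)=i(2\pi)^{-3}\int\hat Z(\qq)e^{i(\qq\cdot\xx-\hat E(\qq)t)}d^3q$. As in \cite{Brants}, we cut this kernel off at the light cone. The Fourier transform of the indicator of $C_+$ is $8\pi/(p^2)^2$, so
\[
G_0(p):=\int_{t>|\xx|}\mathcal K\,e^{i(\omega t-\kk\cdot\xx)}d^4x=\frac i{\pi^2}\int\frac{\hat Z(\qq)\,d^3q}{[(\qq-\kk)^2-(\omega-\hat E(\qq))^2]^2}.
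\]
By (\ref{inv}), $G_0$ is holomorphic in $T$ and bounded in each $T+ia\hat e$. The integral over all $t>0$ would give $\hat Z/(\hat E-\omega)$. In the omitted region $|\xx|\ge t\ge0$ the phase has no stationary point, and $\mathcal K$ decreases faster than any power of $|\xx|$. Hence $G_0-\hat Z/(\hat E-\omega)$ is bounded and continuous on the closed slice.

We claim that this difference is holomorphic near $(\hat E(\kk_0),\kk_0)$ for $\kk_0\in B$. Fix a small $a>0$. The region $|\qq-\kk_0|>a$ contributes a holomorphic function, because the surface is spacelike. In the remaining ball, where $\hat Z$ is analytic, put $\qq=\kk+l\nn$. Then $d^3q=\frac12l^2dl\,d\nn$, and $l$ runs over a chord whose ends depend analytically on $\kk$.

For complex $|l|<2a$ the denominator has just two double zeros $l_\pm$, given by $\hat E(\kk+l\nn)\pm l=\omega$. They are holomorphic in $p$, and
\[
l_\pm=\frac{\omega-\hat E(\kk)}{\nn\cdot\nabla\hat E\pm1}+O\bigl((\omega-\hat E)^2\bigr).
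\]
Each of $l_+$, $l_-$ and $l_+-l_-$ is therefore $\omega-\hat E(\kk)$ times a holomorphic function without zeros. On the slice $\pm\im l_\pm>0$. Deform the chord into an arc in the upper half-plane that stays away from $l=0$. The arc contributes a holomorphic function of $p$. The residue at $l_+$ has the form
\[
\partial_l\bigl[l^2J(l,p,\nn)/(l-l_-)^2\bigr]_{l=l_+}
\]
with $J$ holomorphic, so it has at most a simple pole at $\omega=\hat E(\kk)$. Thus $G_0-\hat Z/(\hat E-\omega)$ has at most a simple pole there. Being bounded on the slice, it has none, which proves the claim.

Next, $\Phi(E)-\Phi(\omega)=(E-\omega)[1+\epsilon/(\sqrt E+\sqrt\omega)]$, and the bracket has real part at least one. So $G_0\circ\Psi-P$ is bounded and continuous on the closed slice and holomorphic near $\Sigma_B$. By (\ref{mirror}), the function
\[
G_0\circ\Psi+(G_0\circ\Psi)^\sharp-Z/(E-\omega)
\]
is holomorphic near $\Sigma_B$. Apply Lemma 1 to its imaginary part at real points, and set $G=G_0\circ\Psi+(G_0\circ\Psi)^\sharp-R$. Then $G-Z/(E-\omega)$ has real continuous boundary values near $\Sigma_B$. It is holomorphic there by the edge-of-the-wedge theorem \cite{Vlad}. $\square$

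\medskip\noindent\textbf{Lemma 3.} \emph{For every real neighbourhood $W$ of $\Sigma_B$ there is a bounded symmetric holomorphic $\tau$ in $T$, with $\im\tau>0$, that has two properties:}

(i) \emph{it is holomorphic and real near $\Sigma_B$, with $\tau=\kappa(\omega-E)+O((\omega-E)^2)$ and a constant $\kappa>0$;}

(ii) \emph{its boundary values from the slice exist outside $\pm\Sigma_S$ for some compact $S$ with $\Sigma_S\subset W$, and $\im\tau\ge\mathrm{const}>0$ outside $W\cup(-W)$.}

\medskip\noindent\emph{Proof.} Take $G$ from Lemma 2 with $Z=1$, choosing $\theta$ so that $S=\operatorname{supp}\theta$ has $\Sigma_S\subset W$. The function $\im r$ vanishes in an open real neighbourhood $W_0$ of $\Sigma_B$. We first correct its sign on the rest of $\Sigma_S$.

The function $b_*(p)=1/(1+\sqrt{-p^2})$ belongs to $\mathcal A$. Its imaginary part is positive in $C_+$, zero at spacelike points, and nonnegative outside $-\overline{C_+}$. For each $q$ in the compact set $\Sigma_S\setminus W_0$ choose $q'=\Psi(q)-a\hat e$, with $a>0$ so small that $q'$ is spacelike to all of $\Psi(\Sigma_B)$. No point of the spacelike surface $\Psi(\Sigma_S)$ lies in $q'-\overline{C_+}$. Hence a finite sum $b_0(p)=\sum_jb_*(\Psi(p)-q_j')$ has an imaginary part that is zero near $\Sigma_B$, nonnegative near $\Sigma_S$, and positive on $\Sigma_S\setminus W_0$.

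By (\ref{mirror}) and Lemma 1, applied to $S$, we can cancel $\im b_0^\sharp$ near $\Sigma_S$. This gives a symmetric $b=b_0+b_0^\sharp-R\in\mathcal A$ with $\im b=\im b_0$ near $\Sigma_S$. For large $\lambda$ we then have $\im(r+\lambda b)\ge0$ in a real neighbourhood $W_1\subset W$ of $\Sigma_S$, and by symmetry in $-W_1$.

Put $G_1=G+\lambda b$. At the real points outside $W_1\cup(-W_1)$ it is bounded, say by $M/2$. So its boundary values lie in the closure of
\[
\mathcal D=\{\im w>0\}\cup\{|w|<M\}.
\]
Define $U(w)=-\im(w+M^2/w)$ outside $\mathcal D$ and $U=0$ in $\mathcal D$. This function is continuous and subharmonic, vanishes exactly on $\overline{\mathcal D}$, and is at most $\max(-\im w,0)$.

On the slice $\im(P+P^\sharp)\ge0$, so $U(G_1)$ is bounded. For fixed real $\kk$ it vanishes on the real $\omega$ axis, except possibly at two points. It therefore vanishes on the slice, and by (M) in $T$. Since $G_1$ is an open map, $G_1(T)\subset\mathcal D$.

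The function
\[
\psi(w)=\tanh\Bigl(\frac16\ln\frac{w-M}{w+M}\Bigr),\qquad0<\arg\frac{w-M}{w+M}<\frac{3\pi}2,
\]
maps $\mathcal D$ conformally onto the upper half of the unit disc and is continuous on $\overline{\mathcal D}$. It obeys $\psi(-\bar w)=-\overline{\psi(w)}$. Near infinity it is a power series in $1/w$ with real coefficients, beginning with $-M/(3w)$.

Set $\tau=\psi(G_1)$. Near $\Sigma_B$ the function $b$ is real, hence holomorphic, and $G_1-1/(E-\omega)$ is holomorphic and real. This gives (i) with $\kappa=M/3$. Property (ii) holds because the disc $|w|\le M/2$ is compact in $\mathcal D$. $\square$

\subsection{Construction of the medium}

\noindent\emph{Proof of Theorem 3.} Fix a cutoff $\theta$ equal to one near $K$. Let $\tau_1$, with its constant $\kappa$, be given by Lemma 3 for $B=\operatorname{supp}\theta$. Let $G$ be given by Lemma 2 for $B=K$, this $\theta$, and $Z=-N/(\kappa\,\zeta(E))$. The product
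\[
f_1=\zeta(\omega)\,G\,\tau_1
\]
of three symmetric functions is symmetric. The zeros of $\tau_1$ cancel the poles in (\ref{pole}), so $f_1$ is bounded on the slice, and by (M) in $T$. It is holomorphic and real near $\Sigma_K$, say in a real neighbourhood $W$. On $\Sigma_K$ it equals $-\kappa\,\zeta(E)Z=N$.

Let $\tau_2$ be given by Lemma 3 for $B=K$ and this $W$, and put
\[
f=f_1+\lambda\tau_2 .
\]
In $W\cup(-W)$ the function $f_1$ is real and $\im\tau_2\ge0$. At the other real points $f_1$ is bounded and $\im\tau_2\ge\mathrm{const}>0$. For large $\lambda$, the boundary values of $\im f$ are therefore nonnegative, apart from finitely many $\omega$ for each real $\kk$. Since $f$ is bounded, $\im f\ge0$ on the slice, and by (M) in $T$. Near $\Sigma_K$ the function $\tau_2$ is holomorphic and real, and it vanishes on $\Sigma_K$. So $f$ has all the stated properties. $\square$

\section{Concluding remarks\label{IV}}

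We have found which undamped dispersion laws a causal theory can have in a given double-cone window, and which it can have when the window is left free. We now apply this to the closed time cycle.

A sample of the medium transmits signals over the displacements in the support of $G_R$. A rotated or uniformly moving sample transmits over the Lorentz-transformed displacements. As is usual in this thought experiment, we neglect the boundaries of the samples and their influence on one another. A closed time cycle is then a finite chain of nonzero displacements whose sum is zero.

If $G$ is causal, every link lies in $\overline{C_+}$, and no chain closes. If $G$ is not causal, its support contains a spacelike vector $x$. Some proper orthochronous Lorentz transformation takes $x$ to $-x$, and a second sample transformed in this way closes the cycle. Two backgrounds are used in the same way in \cite{Adams}. The second sample is needed. In a single one, whose signals take a positive time in its rest frame, that time grows along every chain \cite{Shore,LSV}. The addition rule, used for the return signal in \cite{Shabad}, only describes the same signal in another frame.

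It follows that \emph{any response with a transparent branch violating (\ref{crit}) or (\ref{curv}) admits a closed time cycle}. No identification of a packet with a signal is involved. The case $|\nabla E|>1$ is included, but it is not the only one. Conversely, the laws of Theorems 2 and 3 belong to responses with which no cycle can be formed, whatever the number and the speeds of the samples.

As an illustration, take $E=\omega_0+\kk^2/2m$ with $\omega_0,m>0$, in a ball $|\kk|\le k_{\max}<m$. All its packets are slower than light. By Theorem 3 it is the exact dispersion law of light in a passive causal dielectric. Its analytic continuation violates $\im\omega\le|\im\kk|$, so the pole must leave the physical sheet, a possibility excluded by assumption in \cite{CMM,PS}. By (\ref{curv}), the same law leads to a closed time cycle as soon as the gap below it exceeds $2m(1-\kk^2/m^2)$ at some point.

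Our results concern a single isolated shell, possibly shared by several polarizations. Crossing points and damped modes are not covered. For a real kernel, the sufficiency of (\ref{crit}) is proved only for windows that avoid the vacuum light cone. Theorem 3 has no such restriction, but it excludes exactly luminal points and gives no lower bound on the width of the window. The media are specified by their linear response, and we have not derived them from a microscopic Lagrangian.

\end{document}
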